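\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\rad{\operatorname{rad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An asymptotic formula for the number of solutions of a Thue-Mahler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ consist of $2$ and a random set of about $P^\theta/\log P$ primes up to $P$. For $1/3<\theta\le 3/8$ we prove an asymptotic formula, with an explicit constant and no bound on the height, for the number of coprime $x,y$ such that $x(x-y)y$ is an $S$-unit. The logarithm of this number is asymptotic to $\frac92|S|P^{-1/3}$, a law which at $\theta=1$ would give the exponent $2/3$ conjectured by Erd\H os, Stewart and Tijdeman. The formula is unconditional once solutions of abnormally small radical are set aside. Vojta's inequality shows that those do not affect it, and that $\theta=1/3$ is the threshold for non-trivial solutions. For every cubic form and every $\theta<1$ we also obtain an unconditional power saving in the exponent of Evertse's bound.
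\end{abstract}

\tableofcontents

\section{Introduction}
Fix a binary cubic form $h$ with integer coefficients and non-zero discriminant, and write $Y$ for the projective line with the zeros of $h$ removed. For a set $S$ of $s$ primes, the points of $Y(\Z_S)$ are the coprime pairs $\pm(x,y)$ for which $h(x,y)$ is an $S$-unit. Evertse \cite{Ev} showed that there are $e^{O(s)}$ of them. Kim \cite{Kim} bounded their number in terms of elliptic curves with good reduction outside $S$, computed $Y(\Z_S)$ for many $S$ by modularity, and asked how the count behaves when $S$ moves.

The basic example is $h=x(x-y)y$. By a \emph{triple} we mean an ordered triple of coprime positive integers with $a+b=c$. It is an \emph{$S$-triple} if $abc$ is an $S$-unit. For this $h$, the cardinality of $Y(\Z_S)$ is three times the number of $S$-triples. Erd\H os, Stewart and Tijdeman \cite{EST} conjectured that its maximum over all sets of $s$ primes is $\exp(s^{2/3+o(1)})$. Konyagin and Soundararajan \cite{KS} found sets with at least $\exp(s^{2-\sqrt2-o(1)})$ solutions. We know of no earlier family of sets with superpolynomially many solutions for which even the order of $\log|Y(\Z_S)|$ has been determined.

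Our purpose is to determine the number of solutions for a typical sparse set. Fix $0<\theta<1$ and put $\rho=P^{\theta-1}$. Let $S$ contain $2$, and contain each odd prime $p\le P$ independently with probability $\rho$. An event holds \emph{almost always} if its probability tends to $1$ as $P\to\infty$. Almost always $s\sim P^\theta/\log P$. Define
\begin{align}
\Phi(S)&=C_0\,\frac{\exp\big(3\sum_{p\in S,\,p>2}p^{-1/3}\big)}{\sum_{p\in S}p^{-1/3}(\log p)^2},\\
C_0&=\frac{9\,\Gamma(1/3)^3}{2\pi^2(2^{1/3}-1)}\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)=22.26\ldots
\end{align}

\begin{theorem}\label{thm:A}
Let $1/3<\theta\le3/8$, and let $N^\sharp(S)$ be the number of $S$-triples with $\rad(abc)>c^{5/2}$. Then $3N^\sharp(S)/\Phi(S)\to1$ in probability.
\end{theorem}

The omitted triples include all potential counterexamples to the $abc$ conjecture. We treat them with Vojta's truncated inequality, of which a proof has just been announced \cite[Theorem A]{OAI}. It is stated in Section~\ref{sec:vojta} and is used only for the next theorem.

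\begin{theorem}\label{thm:B}
Let $h=x(x-y)y$, and grant Vojta's inequality. If $\theta<1/3$, then almost always $|Y(\Z_S)|=3$. If $1/3<\theta\le3/8$, then $|Y(\Z_S)|/\Phi(S)\to1$ in probability. In particular, almost always
\begin{align}\label{eq:law}
\log|Y(\Z_S)|=\Big(\frac92+o(1)\Big)\frac{s}{P^{1/3}}.
\end{align}
\end{theorem}

For denser sets and arbitrary forms we have an unconditional upper bound.

\begin{theorem}\label{thm:C}
Fix $h$, a finite set of primes $S_0$, and $\varepsilon>0$. If $1/3\le\theta<1$, then almost always
\begin{align}
|Y(\Z_{S\cup S_0})|\le\exp\big(s^{\frac32-\frac1{2\theta}+\varepsilon}\big).
\end{align}
\end{theorem}

These results fall short of the conjecture of \cite{EST}. They concern almost all $S$ rather than every $S$, and the asymptotic formula is proved only for $\theta\le3/8$.

The proof of Theorem~\ref{thm:A} rests on the overlap of two ranges. The circle method counts the solutions that have at most $P^{0.063}$ prime factors in each term and are not too far from squarefree. Outside that range a gap principle shows that a random $S$ supports negligibly many. For the ranges to meet, the circle method must tolerate coefficients as large as a fixed power of $c$. The same uniformity controls the variance.

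The paper is arranged as follows. Section~\ref{sec:2} introduces a generating function and estimates it. Section~\ref{sec:3} treats ternary equations with coefficients. Section~\ref{sec:4} proves the three theorems. Section~\ref{sec:5} relates the method to earlier work and ends with a question.

\section{Definition of $F_N$ and its properties}\label{sec:2}
Until the end of Section~\ref{sec:proofA} we assume $1/3<\theta\le3/8$ and $P$ large. We write $L=\log P$ and $e(x)=e^{2\pi ix}$. The letter $C$ denotes a constant and $\varepsilon$ an arbitrarily small positive number, and both may change between occurrences. As usual, $\Omega$ and $\omega$ count prime factors with and without multiplicity.

\subsection{The weights}
Let $\cP$ be the set of primes in $(\sqrt P,P]$. A \emph{$\cP$-number} is a product of such primes. Since $\rho\sqrt P\to0$, almost always $S\subset\cP\cup\{2\}$. Put
\begin{align}
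\Lambda=\rho\sum_{p\in\cP}p^{-1/3},\qquad M=\rho\sum_{p\in\cP}\frac{\log p}{p^{1/3}},\qquad V=\rho\sum_{p\in\cP}\frac{(\log p)^2}{p^{1/3}},\qquad \cM=\frac{e^{3\Lambda}}V.
\end{align}
Then $\Lambda\sim\frac32P^{\theta-1/3}/L$, $M\sim\Lambda L$ and $V\sim\Lambda L^2$. Set $\gamma=0.064$, and let $J$ be any number with
\begin{align}
1.1\Lambda\le J\le P^{0.063}.
\end{align}
For a $\cP$-number $n$ with $\Omega(n)\le J$, put $r(n)=\rho^{\Omega(n)}/\prod_pv_p(n)!$. For other $n$ put $r(n)=0$. Fix a smooth $w\ge0$ supported in $[1/2,2]$ with $\sum_{k\in\Z}w(x/2^k)=1$ for $x>0$, and let $u(x)=x^{1/3}w(x)$. Our generating function is
\begin{align}
F_N(\alpha)=e^{-\Lambda}N^{-1/3}\sum_nr(n)w(n/N)e(\alpha n).
\end{align}

Let $\nu(p)=\rho p^{-1/3}/\Lambda$, a probability measure on $\cP$, and extend $\nu$ completely multiplicatively. If $\mathbf n_j$ is the product of $j$ independent primes of law $\nu$, then
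\begin{align}\label{eq:mix}
F_N=\sum_{j\le J}e^{-\Lambda}\frac{\Lambda^j}{j!}F_{N,j},\qquad F_{N,j}(\alpha)=\E\,u(\mathbf n_j/N)e(\alpha\mathbf n_j).
\end{align}
We have $\nu(p)\le(L/p)(p/P)^{2/3}$. From this and the prime number theorem,
\begin{align}\label{eq:nu}
p\nu(p)\le L,\qquad\nu(p)\le LP^{-5/6},\qquad J\nu(p)\le p^{\gamma-1},\qquad\sum_p\nu(p)^2\le2L/P.
\end{align}

\subsection{Sums over primes}
For a Dirichlet character $\chi$ and an integer $k$, put
\begin{align}
G(\chi,t)=\sum_{p\in\cP}\nu(p)\chi(p)p^{it},\qquad I_j(\chi,k)=P^{-2j/3}+\int_k^{k+1}|G(\chi,t)|^j\,dt.
\end{align}
A star restricts a sum to primitive characters or to reduced residues.

\begin{proposition}\label{prop:G}
There is $c_1>0$ with $|G(1,t)|\le e^{-c_1t^2}$ for $|t|\le2$. For $0\le j\le J$ and $q,Q,T\ge1$,
\begin{align}
I_j(\chi,k)&\ll(j+1)^{-1/2},\label{eq:G0}\\
\sideset{}{^*}\sum_{\chi\bmod q}\sum_{|k|\le T}I_j(\chi,k)&\ll\frac{L^C\cN^\gamma}{\sqrt{j+1}}\big(1+\cN P^{-(j-1)/2}\big),&&\cN=qT,\label{eq:G1}\\
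\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}\sum_{|k|\le T}I_j(\chi,k)^2&\ll\frac{L^C\cN^\gamma}{j+1}\big(1+\cN P^{-j}\big),&&\cN=Q^2T.\label{eq:G2}
\end{align}
\end{proposition}
\begin{proof}
For independent $p,p'$ of law $\nu$ we have $|G(1,t)|^2=\E\cos(t\log(p/p'))$, and $1/2\le|\log(p/p')|\le1$ with probability $\gg1$. This gives the first claim.

Write $G(\chi,t)^m=\sum a_n\chi(n)n^{it}$, where $a_n=\Pr(\mathbf n_m=n)$. The function $K(t)=\max(0,2-|t|)$ has non-negative Fourier transform. Expanding the square therefore gives
\[
\int K(t-k)|G(\chi,t)|^{2m}dt\le\int K(t)|G(1,t)|^{2m}dt\ll(m+1)^{-1/2}.
\]
As $|G|\le1$, we obtain \eqref{eq:G0}.

For either family of characters, Gallagher's hybrid large sieve \cite{Ga} states that
\[
\sum_\chi\int_{-T}^T\Big|\sum_nb_n\chi(n)n^{it}\Big|^2dt\ll\sum_n(n+\cN)|b_n|^2.
\]
Since $a_n\le m!\,\nu(n)$, \eqref{eq:nu} gives $\sum na_n^2\le m!L^m$ and $\sum a_n^2\le m!(2L/P)^m$. Apply the sieve to $f=G^m$ and to $f'$, and use $\sup_{[k,k+1]}|f|^2\le\int_k^{k+1}(|f|^2+2|ff'|)$. This yields
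\begin{align}\label{eq:sup}
\sum_\chi\sum_{|k|\le T}\sup_{[k,k+1]}|G(\chi,\cdot)|^{2m}\ll\big((2m+2)L\big)^{m+1}(1+\cN P^{-m}).
\end{align}
For \eqref{eq:G2} take $m=\min(j,\lceil(\log\cN)/L\rceil)$. Bound $m$ factors of $|G|^j$ by their supremum, and integrate the others by \eqref{eq:G0}, noting that $(j-m+1)(m+1)\ge j+1$. For \eqref{eq:G1} take $m=\min(\lfloor j/2\rfloor,\lceil(\log\cN)/L\rceil)$ and bound $2m$ factors by their supremum. In both cases
\[
\big((2m+2)L\big)^{m+2}\ll L^C\cN^\gamma.
\]
This is clear for $m<400$. For larger $m$ it follows from $(2m+2)L\le P^{0.0635}$ and $P^{m-1}\le\cN$. Finally there are $O(\cN)$ pairs $(\chi,k)$, so the terms $P^{-2j/3}$ are acceptable.
\end{proof}

\subsection{Properties of $F_N$}
\begin{proposition}\label{prop:F}
Let $1\le Q\le P^J$, $T\ge1$ and $R=QT$. If $(a,q)=1$, $Q\le q\le2Q$ and $T\le1+|z|\le2T$, then
\begin{align}\label{eq:F1}
F_N\Big(\frac aq+\frac zN\Big)\ll\frac{L^C}{\sqrt\Lambda}R^{\gamma-1/2+\varepsilon}\big(1+R\sqrt{P/N}\big).
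\end{align}
Moreover,
\begin{align}\label{eq:F2}
\sum_{q\le2Q}\ \sideset{}{^*}\sum_{a\bmod q}\int_{-2T}^{2T}\Big|F_N\Big(\frac aq+\frac zN\Big)\Big|^2dz\ll\frac{L^C}\Lambda R^{2\gamma+\varepsilon}\big(1+R^2/N\big).
\end{align}
\end{proposition}
\begin{proof}
The Poisson average of $(j+1)^{-1}$ is at most $1/\Lambda$. By \eqref{eq:mix} and convexity, it suffices to prove both bounds for $F_{N,j}$, with $j+1$ in place of $\Lambda$.

\emph{The real place.} Write $u(x)e(zx)=\int W_z(t)x^{it}dt$, where
\[
W_z(t)=\frac1{2\pi}\int u(x)e(zx)x^{-it}\frac{dx}x.
\]
The first and second derivative tests give $W_z(t)\ll(1+|z|)^{-1/2}$. Integration by parts gives $W_z(t)\ll|t|^{-5}$ for $|t|\ge50(1+|z|)$. For a bounded measurable $\Psi$ we also have
\begin{align}\label{eq:planch}
\int_{-2T}^{2T}\Big|\int W_z(t)\Psi(t)dt\Big|^2dz\ll\sum_k\Big(1+\frac{|k|}T\Big)^{-2}\Big(\int_k^{k+1}|\Psi|\Big)^2.
\end{align}
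For the range $|t|>150T$ this follows from the decay of $W_z$. For the remaining range, Plancherel's formula in $z$ gives the bound $\int u(x)^2x^{-2}|\int\Psi(t)x^{-it}dt|^2dx$. We expand the square and use the rapid decay of the Mellin transform of $u(x)^2/x$.

\emph{The modulus.} Let $d$ be the product of those of the $j$ random primes which divide $q$, and put $i=\Omega(d)$, $g=(d,q)$, $q'=q/g$. Let $\chi_0$ be the principal character modulo $q$. Since $ad/g$ is prime to $q'$, expansion in characters gives $F_{N,j}(a/q+z/N)=\sum_d\varpi(d)f_d$, where
\begin{align}\label{eq:fd}
f_d=\frac1{\varphi(q')}\sum_{\chi\bmod q'}\tau(\bar\chi)\chi(ad/g)\int W_z(t)(d/N)^{it}G(\chi\chi_0,t)^{j-\Omega(d)}dt
\end{align}
and $\varpi(d)=\binom ji\Pr(\mathbf n_i=d)\le j^i\nu(d)\le d^{\gamma-1}$. Here $d$ runs over the $\cP$-numbers with $\Omega(d)\le j$ whose primes divide $q$. Thus $\sum_dd^{-\varepsilon}\le2^{\omega(q)}\ll q^\varepsilon$. The support of $u$ forces $f_d=0$ unless $P^{-(j-i)}\le2d/N$. Also $(j-i+1)^{-1}\ll d^\varepsilon/(j+1)$.

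Let $\chi^*$, of conductor $q^*$, induce $\chi$. Then $|\tau(\bar\chi)|^2\le q^*$. At most $2J+1$ primes of $\cP$ divide $q$, so by \eqref{eq:nu}
\[
|G(\chi\chi_0,t)-G(\chi^*,t)|\le\eta_0:=P^{-2/3}/(J+1).
\]
Distinguishing whether or not $|G(\chi^*,t)|\ge J\eta_0$, we find
\[
\int_k^{k+1}|G(\chi\chi_0,t)|^{j-i}dt\le3I_{j-i}(\chi^*,k).
\]

\emph{The pointwise bound.} Apply \eqref{eq:G1} for each conductor dividing $q'$, on the ranges $|t|\le2^lT$ with $l\ge0$. We get
\[
f_d\ll\frac{L^C(Rd)^\varepsilon}{\sqrt{j+1}}\Big(\frac Rg\Big)^{\gamma-1/2}\Big(1+\frac Rg\sqrt{\frac{Pd}N}\Big).
\]
This is $\ll d^{1/2+\varepsilon}$ times the required bound. As $\sum_dd^{\gamma-1/2+\varepsilon}\ll q^\varepsilon$, \eqref{eq:F1} follows.

\emph{The mean square.} By Cauchy's inequality, $|F_{N,j}|^2\ll q^\varepsilon\sum_dd^{2\gamma-2+\varepsilon}|f_d|^2$. Fix $d$ and $g$. As $a$ varies, $ad/g$ meets each reduced class modulo $q'$ at most $g$ times. We use orthogonality, then \eqref{eq:planch}, the estimate $\sum_{q'\le2Q,\ q^*\mid q'}q^*/\varphi(q')\ll Q^\varepsilon$, and \eqref{eq:G2}. The result is
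\[
\sum_{q'\le2Q/g}\ \sideset{}{^*}\sum_a\int_{-2T}^{2T}|f_d|^2dz\ll\frac{L^C(Rd)^\varepsilon}{j+1}\,g\Big(\frac Rg\Big)^{2\gamma}\Big(1+\frac{R^2d}{g^2N}\Big).
\]
Write $d=gd'$, so that every prime of $d'$ divides $g$. Then \eqref{eq:F2} follows from $\sum_{g\le2Q}g^{-1+\varepsilon}\sum_{d'}d'^{\,2\gamma-1+\varepsilon}\ll Q^{3\varepsilon}$.
\end{proof}

Define
\[
\kappa(x)=\frac{e^{-(\log x-M)^2/(2V)}}{\sqrt{2\pi V}},\qquad\tilde u(z)=\int u(x)e(zx)\frac{dx}x.
\]

\begin{proposition}\label{prop:major}
Fix $K>0$. For $(a,q)=1$ and $q,|z|\le L^K$,
\begin{align}
F_N\Big(\frac aq+\frac zN\Big)=\frac{\mu(q)}{\varphi(q)}\kappa(N)\tilde u(z)+O(\Lambda^{-1/2}L^{-K}).
\end{align}
If $|\log N-M|>L^3\sqrt\Lambda$, then $F_N(\alpha)\ll e^{-L^2}$ for all $\alpha$.
\end{proposition}
\begin{proof}
Only $d=1$ occurs in \eqref{eq:fd}. By \eqref{eq:G0} and the decay of $W_z$, we may restrict to $|t|\le L^{K'}$ for a large constant $K'$. Averaging over $j$ replaces $G^j$ by $e^{\Lambda(G-1)}$, with an error exponentially small in $\Lambda$.

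By the Siegel--Walfisz theorem, $G(\chi,t)=o(1)$ for non-principal $\chi$, and $G(\chi_0,t)=G(1,t)=P^{it}/(1+3it/2)+o(1)$. So only $\chi_0$ and $|t|\le1$ matter, and Proposition~\ref{prop:G} reduces the range to $|t|\le L/\sqrt\Lambda$. There
\[
\Lambda(G(1,t)-1)=iMt-\tfrac12Vt^2+O(L^6\Lambda^{-1/2}),\qquad W_z(t)=\tilde u(z)/2\pi+O(|t|).
\]
Since $\Lambda$ exceeds a fixed power of $P$ and $\tau(\chi_0)=\mu(q)$, completing the Gaussian integral proves the first claim.

For the second, let $j$ be Poisson with mean $\Lambda$. Then $\E\exp(\pm(\log\mathbf n_j-M)/(L\sqrt\Lambda))\le e$, and Markov's inequality applies.
\end{proof}

\section{Ternary equations with coefficients}\label{sec:3}
Let $A=(A_1,A_2,A_3)$ consist of pairwise coprime positive integers, and put $|A|=A_1A_2A_3$. We consider solutions in $\cP$-numbers of
\begin{align}\label{eq:tern}
A_1n_1+A_2n_2=A_3n_3.
\end{align}
\begin{definition}
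The \emph{size} of a solution is $c=A_3n_3$, its \emph{defect} is $\Delta=c^3/(n_1n_2n_3)$, and its \emph{weight} is $r(n_1)r(n_2)r(n_3)$. It is \emph{tame} if $c\ge P^{10^4}$ and $\Delta\le c^{0.29}$.
\end{definition}
Note that $\Delta\ge|A|$.

\subsection{Tame solutions}
For powers of two $N=(N_1,N_2,N_3)$, put $X_i=A_iN_i$, $X=X_3$, $D_i=X/N_i$ and $D=D_1D_2D_3$. The total weight of the solutions, counted with the cutoff $\prod w(n_i/N_i)$, is
\begin{align}\label{eq:circle}
E(A,N)=e^{3\Lambda}XD^{-1/3}\int_0^1F_{N_1}(A_1\alpha)F_{N_2}(A_2\alpha)F_{N_3}(-A_3\alpha)\,d\alpha.
\end{align}
It vanishes unless $N_i\le2P^J$ and $X/8\le\max(X_1,X_2)\le4X$, which we assume. The solutions counted have $c\asymp X$ and $\Delta\asymp D$. By Dirichlet's theorem, choose for each $\alpha$ a representation
\[
\alpha=a/q+z/X,\qquad(a,q)=1,\quad q\le\sqrt X,\quad|z|\le\sqrt X/q.
\]
We call $q(1+|z|)$ the \emph{level} of $\alpha$.

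\begin{proposition}\label{prop:minor}
Suppose that $X\gg P^{10^4}$ and $D\ll X^{0.29}$. For $R_0\ge1$, the $\alpha$ of level at least $R_0$ contribute to the integral in \eqref{eq:circle}
\[
\ll L^C\Lambda^{-3/2}X^{-1}D^{0.13}\big(R_0^{-1/2000}+P^{-1}\big).
\]
\end{proposition}
\begin{proof}
By symmetry let $X_1\le X_2$, so that $X_2\asymp X$. Since $X^{2.71}\ll P^{3J}$, we have $q\le P^J$. Fix the dyadic ranges $Q\le q<2Q$ and $T\le1+|z|<2T$, and put $R=QT\ll\sqrt X$. Fix also the three numbers $(q,A_i)$, for which there are $O(D^\varepsilon)$ choices. Put
\[
g_1=(q,A_1)\min(T,X/X_1),\qquad g_2=(q,A_2),\qquad g_3=(q,A_3).
\]
Then $1\ll g_i\ll D_i$. Because the $A_i$ are pairwise coprime, $g_1g_2g_3\ll\min(R,D)$.

We have $A_i\alpha=a_i/q_i+z_i/N_i$ with $(a_i,q_i)=1$, $q_i=q/(q,A_i)$ and $z_i=zX_i/X$. Hence $q_i(1+|z_i|)\asymp R/g_i$. For $i=2,3$, the map $a/q\mapsto a_i/q_i$ modulo $1$ is at most $g_i$-to-one. We bound the first factor by \eqref{eq:F1}, and the other two by Cauchy's inequality and \eqref{eq:F2}. The contribution is
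\[
\ll\frac{L^C}{\Lambda^{3/2}X}\,R^{3\gamma-1/2+\varepsilon}\prod_{i=1}^3g_i^{1/2-\gamma}\Big(1+\frac R{g_i}\sqrt{\frac{PD_i}X}\Big).
\]
Expand the product. The first term gives
\[
R^{3\gamma-1/2+\varepsilon}(g_1g_2g_3)^{1/2-\gamma}\ll D^{0.129}R^{-0.001+\varepsilon}.
\]
Each of the others contains a factor $R/\sqrt X\ll1$, and so gives
\[
\ll R^{3\gamma+1/2+\varepsilon}X^{-1/2}P^{3/2}D^{1/2}\ll P^{3/2}X^{-0.009+\varepsilon}.
\]
Summing over all choices completes the proof.
\end{proof}

\begin{corollary}\label{cor:tame}
For $\Delta_0\ge1$, the tame solutions of \eqref{eq:tern} with $\Delta\ge\Delta_0$ have total weight
\[
\ll L^C\cM\max(\Delta_0,|A|)^{-1/5}.
\]
For those with $|\log n_3-M|>L^3\sqrt\Lambda+1$, the bound may be multiplied by $P^{-1/2}$.
\end{corollary}
\begin{proof}
With $R_0=1$ we get $E(A,N)\ll L^Ce^{3\Lambda}\Lambda^{-3/2}D^{-1/5}$. If $|\log N_3-M|>L^3\sqrt\Lambda$, we gain a factor $P^{-1}$ by taking $R_0=P^{2000}$. Indeed, the $\alpha$ of smaller level have measure $O(R_0^3/X)$, and the integrand is $O(e^{-L^2})$ by Proposition~\ref{prop:major}.

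There are $O(JL)$ such values of $N_3$, and $O(L^3\sqrt\Lambda)$ others. Given $N_3$, each dyadic range of $D$ contains $O(1)$ pairs $(N_1,N_2)$. We sum over $D\gg\max(\Delta_0,|A|)$.
\end{proof}

\subsection{The main term}
Fix a constant $B\ge1$. A triple is \emph{principal} if it has the form $(A_1n_1,A_2n_2,A_3n_3)$, where $|A|$ is a power of $2$, $n_1n_2n_3$ is a squarefree $\cP$-number, and
\begin{align}\label{eq:principal}
\Omega(n_i)\le J,\qquad\Delta\le L^B,\qquad|\log c-M|\le2L^3\sqrt\Lambda.
\end{align}
Its weight is the probability that it is an $S$-triple. Let $W_J$ be the number of principal $S$-triples.

\begin{proposition}\label{prop:mean}
For every permitted $J$, we have $\E W_J\sim C_0\cM/3$.
\end{proposition}
\begin{proof}
By parity, $A$ is a permutation of $(2^f,1,1)$ with $1\le f\ll\log L$. We first remove the squarefree condition. If $p^2\mid n_i$, move $p^2$ into $A_i$. If $p$ divides two of the $n_i$, it divides all three, and we cancel it. In either case the old weight is at most $\rho^2$ times the new one, and the new solution is tame. By Corollary~\ref{cor:tame}, these solutions have total weight $\ll L^C\rho^2P\cM=o(\cM)$.

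There are $O(L^4\sqrt\Lambda)$ relevant pairs $(A,N)$, and all have $D\ll L^B$. Let $R_0$ be a large power of $L$. Apply Proposition~\ref{prop:major} on the arcs $|\alpha-a/q|\le R_0/X$ with $q\le R_0$, and Proposition~\ref{prop:minor} elsewhere. The singular series is
\[
\mathfrak S=\sum_q\varphi(q)\prod_{i=1}^3\frac{\mu(q/(q,A_i))}{\varphi(q/(q,A_i))}=2\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big).
\]
With $x_3=x_1+x_2$, the singular integral is
\[
\int\tilde u(X_1\xi)\tilde u(X_2\xi)\tilde u(-X_3\xi)\,d\xi=\iint\prod_i\frac{u(x_i/X_i)}{x_i}\,dx_1dx_2.
\]
Truncating either at $R_0$ costs a negative power of $R_0$. On the support, $\kappa(N_i)=\kappa(x_3)+O((\log L)/V)$. Thus for any fixed $K$,
\[
e^{-3\Lambda}E(A,N)=2^{-f/3}\mathfrak S\iint\kappa(x_3)^3\prod_i\frac{w(x_i/X_i)}{x_i^{2/3}}\,dx_1dx_2+O(\Lambda^{-3/2}L^{-K}).
\]
We sum over the cutoffs that meet the region given by the last two conditions of \eqref{eq:principal} for an upper bound, and over those supported in it for a lower bound. This region exhausts the ranges of $f$, of $x_1/x_3$ and of $(\log x_3-M)/\sqrt V$. Both sums of $e^{-3\Lambda}E(A,N)$ are therefore asymptotic to
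\[
3\mathfrak S\sum_{f\ge1}2^{-f/3}\int_0^1\frac{dt}{(t(1-t))^{2/3}}\int_0^\infty\kappa(x)^3\frac{dx}x
=\frac{3\mathfrak S}{2^{1/3}-1}\cdot\frac{\sqrt3\,\Gamma(1/3)^3}{2\pi}\cdot\frac1{2\sqrt3\pi V}.
\]
This equals $C_0/(3V)$.
\end{proof}

\subsection{A gap principle}
Suppose that $m_1,m_2,m_3$ divide the respective terms of two distinct triples. Then
\begin{align}\label{eq:gap}
m_1m_2m_3\ \text{ divides }\ ab'-a'b=ac'-a'c\ne0.
\end{align}

\begin{proposition}\label{prop:gap}
Let $X\ge2$. Consider the solutions of \eqref{eq:tern} whose three terms are coprime, with $n=n_1n_2n_3$ squarefree, $X<c\le2X$ and $D<\Delta\le2D$. If $D>X^2$, there are $O(1)$ of them. If $D\le X^2$, then for every $\sigma>0$,
\begin{align}\label{eq:rankin}
\sum\rho^{\omega(n)}\ll PX^{\theta-1}(X^2/D)^\sigma\exp\Big(3\rho\sum_{p\in\cP}p^{-\sigma}\Big).
\end{align}
In particular, taking $\sigma=1/3$,
\begin{align}\label{eq:third}
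\sum\rho^{\omega(n)}\ll Pe^{3\Lambda}X^{1/24}D^{-1/3}.
\end{align}
\end{proposition}
\begin{proof}
Put $U=X^2/D$. Since $ab/c^2=|A|/\Delta$, the fraction $a/c$ lies within $2|A|/D$ of $0$ or $1$. If divisors $m_i\mid n_i$ with product $m$ are prescribed, \eqref{eq:gap} shows that these fractions are $|A|m/(4X^2)$ apart. So there are $O(1+U/m)$ such solutions. Taking $m=1$ proves the first claim.

If $U\ge1$, then $n>UX/2\ge U$ has a divisor $m$ with $U/P<m\le U$. Because $\rho\le p^{\theta-1}$ on $\cP$, we have $\rho^{\omega(n/m)}\le(n/m)^{\theta-1}\ll X^{\theta-1}$. Hence the sum is $\ll PX^{\theta-1}\sum_{m\le U}(3\rho)^{\omega(m)}$, over squarefree $\cP$-numbers. Insert the factor $(U/m)^\sigma$ and extend the sum to all such $m$.
\end{proof}

\section{Main theorems}\label{sec:4}
\subsection{The asymptotic formula}\label{sec:proofA}
We show first that principal triples account for almost everything, and then that their number is concentrated.

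\begin{proposition}\label{prop:rest}
Let $J=P^{0.063}$ and let $B$ be large enough. The expected number of non-principal $S$-triples with $\rad(abc)>c^{5/2}$ and all odd primes in $\cP$ is $o(\cM)$.
\end{proposition}
\begin{proof}
There are only $P^{O(1)}=o(\cM)$ triples with $c\le P^{10^4}$. For the others, write the terms as $A_in_i$, where $n=n_1n_2n_3$ is the product of the odd primes dividing $abc$ exactly once. Then $\rad(abc)^2\le2n\cdot abc$, so $\Delta<c$. The triple is an $S$-triple with probability $\rho_A\rho^{\omega(n)}$, where $\rho_A$ has one factor $\rho$ for each odd prime of $|A|$. The odd part of $|A|$ is powerful, so
\begin{align}\label{eq:sumA}
\sum_A\rho_A|A|^{-\theta/2}\ll\prod_{p\in\cP}\big(1+4\rho p^{-\theta}\big)\ll1.
\end{align}
We treat three ranges, summing over $A$ by \eqref{eq:sumA} in each.

\emph{Very large size: $\log c>P^{0.0628}$.} Use \eqref{eq:rankin} with $\eta=10^{-4}$ and $\sigma=(1-\theta)/2-\eta$. Then $\sigma\ge\theta/2$ and $\theta-\sigma\le0.0626$. The bound is
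\[
\ll PX^{-2\eta}D^{-\theta/2}\exp(P^{0.0626})\ll X^{-\eta}D^{-\theta/2}.
\]
The sum over dyadic $X$, dyadic $D\gg|A|$ and $A$ is $o(1)$.

\emph{Large defect: $\Delta>c^{0.29}$.} We have $1/3-\theta/2\ge7/48$ and $0.29\cdot7/48-1/24>0.0006$. So \eqref{eq:third} is $\ll Pe^{3\Lambda}X^{-0.0006}|A|^{-\theta/2}$. For each $X\gg P^{10^4}$ there are $O(\log X)$ values of $D$. The total is $O(P^{-4}e^{3\Lambda})=o(\cM)$.

\emph{The remaining triples.} These are tame and satisfy $\Omega(n_i)\le J$, so their weight is $\rho^{\omega(n)}$. As $1/5-\theta/2\ge1/80$, Corollary~\ref{cor:tame} shows that those with $\Delta>L^B$ contribute $O(L^{C-B/80}\cM)$, with $C$ independent of $B$. If $\Delta\le L^B$, then $|A|$ is a power of $2$ and $\log n_3=\log c+O(\log L)$. A non-principal triple then violates the last condition of \eqref{eq:principal}, and the second part of the corollary applies.
\end{proof}

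\begin{proposition}\label{prop:var}
If $J=1.1\Lambda$, then the variance of $W_J$ is $o(\cM^2)$.
\end{proposition}
\begin{proof}
Write $\Pi(t)$ for the set of odd primes of a principal triple $t$. It has $k\le3.3\Lambda$ elements, whose logarithms add up to $(3+o(1))M$. Triples with disjoint sets give independent events. It is therefore enough to prove, uniformly in $t$, that
\begin{align}\label{eq:overlap}
\sum_{t':\ \Pi(t')\cap\Pi(t)\ne\emptyset}\rho^{|\Pi(t')\setminus\Pi(t)|}=o(\cM).
\end{align}
Let $m$ be the product of the shared primes, and move these primes into the coefficients of $t'$. The summand becomes the weight of the new solution, whose defect lies in $[m,mL^B]$. For each $m$ there are $O(3^{\omega(m)}\log L)$ possible coefficient vectors.

If $m\le e^{M/4}$, the new solution is tame. By Corollary~\ref{cor:tame} these terms contribute
\[
\ll L^C\cM\Big(\prod_{p\in\Pi(t)}(1+3p^{-1/5})-1\Big)\ll L^C\Lambda P^{-1/10}\cM=o(\cM).
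\]

If $m>e^{M/4}$, we use Proposition~\ref{prop:gap} with $X=e^{(1+o(1))M}$. The coefficients and dyadic ranges can be chosen in $4^kP^{O(1)}=e^{O(\Lambda)}$ ways. When $D\le X^2$, \eqref{eq:third} is at most $e^{-(1/24-o(1))M}$, and these terms add up to $o(1)$. When $D>X^2$, each choice gives $O(1)$ triples. Those with at least $\Lambda/\sqrt L$ primes outside $\Pi(t)$ then contribute $e^{O(\Lambda)}\rho^{\Lambda/\sqrt L}=o(1)$.

It remains to count the $t'$ with fewer than $\Lambda/\sqrt L$ primes outside $\Pi(t)$. For these $\log m=(3+o(1))M$, so $t'$ misses only $o(\Lambda)$ primes of $t$. The $\lceil0.7k\rceil$ largest primes of $t$ have product at least $e^{(2.1-o(1))M}$, and so do those among them which occur in $t'$. By \eqref{eq:gap}, $t'$ is determined by which of them it misses and which term each of the others divides. The number of such $t'$ is at most $e^{o(\Lambda)}3^{0.7k+1}\le e^{2.6\Lambda}=o(\cM)$. This proves \eqref{eq:overlap}.
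\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A principal triple has $\rad(abc)\ge c^3L^{-B}>c^{5/2}$. By Proposition~\ref{prop:mean}, the non-negative difference $W_{P^{0.063}}-W_{1.1\Lambda}$ has expectation $o(\cM)$. Together with Proposition~\ref{prop:rest} and Markov's inequality, this gives $(N^\sharp(S)-W_{1.1\Lambda})/\cM\to0$ in probability. By Propositions~\ref{prop:mean} and~\ref{prop:var}, $3W_{1.1\Lambda}/\cM\to C_0$ in probability.

Finally, $\sum_{p\in S\cap\cP}p^{-1/3}$ and $\sum_{p\in S\cap\cP}p^{-1/3}(\log p)^2$ have means $\Lambda$ and $V$. Their variances are $O(L^4P^{\theta-2/3})=o(1)$. Hence $\Phi(S)/\cM\to C_0$ in probability.
\end{proof}

\subsection{Solutions of small radical}\label{sec:vojta}
The statement we need is the case of rational points in \cite[Conjecture 2.3]{Vo}.

\medskip\noindent
\textbf{Vojta's inequality.} Let $\mathcal X$ be a smooth projective variety over $\Q$, with canonical class $\mathcal K$, a simple normal crossings divisor $\mathcal D$ and a big divisor $\mathcal A$. For each $\varepsilon>0$, the rational points $x$ outside a proper closed subset satisfy
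\[
\mathrm{ht}_{\mathcal K+\mathcal D}(x)\le N^{(1)}(\mathcal D,x)+\varepsilon\,\mathrm{ht}_{\mathcal A}(x)+O(1).
\]
Here $N^{(1)}(\mathcal D,x)$ is the sum of $\log p$ over the primes at which $x$ meets $\mathcal D$ in a fixed model.

\begin{proposition}\label{prop:vojta}
Grant Vojta's inequality, and fix $\varepsilon>0$. For $1\le R\le8H^3$, there are $O(RH^{-1+2\varepsilon})$ triples with $3\nmid abc$, $H<c\le2H$ and $\rad(abc)\le R$.
\end{proposition}
\begin{proof}
We may take $H$ large. The inequality for $\mathbb P^1$ and $\{0,1,\infty\}$ lets us assume $R\ge H^{1-\varepsilon}$. Let $l$ be minimal with $3^l\ge RH^{-1+2\varepsilon}$. We show that each class modulo $3^l$ contains $O(1)$ of the numbers $a/c$.

Fix $k>2+3/\varepsilon$, and put $\mathcal U=(\mathbb P^1-\{0,1,\infty\})^k$. By resolution of singularities, choose a birational morphism $\mathcal X\to(\mathbb P^1)^k$ which over $\mathcal U$ is the blow-up of the diagonal $x_1=\dots=x_k$, and whose reduced boundary $\mathcal D$ has simple normal crossings. Let $\mathcal E$ be the closure of the exceptional divisor over $\mathcal U$, and $\mathcal A$ the pullback of $\mathcal O(1,\dots,1)$. Logarithmic forms pull back to logarithmic forms. Hence $\mathcal K+\mathcal D$ is equivalent to $\mathcal A+(k-2)\mathcal E$ plus an effective divisor supported on $\mathcal D$.

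Take $k$ numbers $a/c$ from one class, not all equal. They give a point of the compact set $\mathcal U(\Z_3)$ whose $3$-adic local height along $\mathcal E$ is at least $l\log3-O(1)$. Outside a fixed hypersurface, the inequality with error $\mathrm{ht}_{\mathcal A}/k$ gives
\[
k\log H+(k-2)l\log3\le k\log R+\log H+O(1).
\]
Thus $2\varepsilon(k-2)\log H\le5\log H+O(1)$, which is false for large $H$. So the $k$-th Cartesian power of the set of our numbers in that class lies in a fixed hypersurface, enlarged to contain the diagonal. The size of the set is at most the degree of this hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Almost always $S\subset\cP\cup\{2\}$. Then every $S$-triple other than $(1,1,2)$ has $c>\sqrt P$ and $3\nmid abc$. A given triple is an $S$-triple with probability at most $(\rad(abc)/2)^{\theta-1}$. Let $\lambda\le3$ satisfy $\lambda\theta<1$. By Proposition~\ref{prop:vojta}, the expected number of such $S$-triples with $\rad(abc)\le c^\lambda$ is
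\[
\ll\sum_{H\gg\sqrt P}\ \sum_{R\ll H^\lambda}R^\theta H^{-1+2\varepsilon}=o(1),
\]
where $H$ and $R$ run over powers of two and $\varepsilon$ is small. For $\theta<1/3$ take $\lambda=3$, which covers all triples. For $1/3<\theta\le3/8$ take $\lambda=5/2$ and apply Theorem~\ref{thm:A}. Formula \eqref{eq:law} follows from $3\Lambda\sim\frac92sP^{-1/3}$.
\end{proof}

\subsection{Comparison with Evertse's bound}
The exponent $\frac32-\frac1{2\theta}$ of Theorem~\ref{thm:C} is below Evertse's exponent $1$ for all $\theta<1$. It is at most the conjectured $2/3$ for $\theta\le3/5$. The proof combines the classical sorting of solutions by their local approximations, as in \cite{Ev}, with a first moment.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Enlarge $S_0$ to contain $2$ and the primes dividing the discriminant. Consider coprime $(x,y)$ such that $h(x,y)\ne0$ has no prime factor above $P$, and put $H=\max(|x|,|y|)$. The effective bounds for Thue-Mahler equations \cite{BG} give $\log H\le\exp(P^C)$, with $C$ depending on $h$.

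Put $\lambda_p=v_p(h(x,y))\log p$ and $\lambda_\infty=\log(C_hH^3/|h(x,y)|)$, where $C_h$ is the sum of the absolute values of the coefficients. These numbers are non-negative and add up to $3\log H+\log C_h$. At each place $v$, factor $h$ over $\overline{\Q}_v$, with integral factors at the primes outside $S_0$, and record which linear factor is smallest at $(x,y)$. If two pairs have the same factor at $v$, then
\[
|xy'-x'y|_v\le C_v\|(x,y)\|_v\|(x',y')\|_v\,e^{-\min(\lambda_v,\lambda_v')},
\]
where $C_v=1$ outside $S_0\cup\{\infty\}$.

Fix a small $\eta>0$. Let $k$ be the number of primes outside $S_0$ dividing $h(x,y)$, and put $m=\lceil(2/3+\eta)k\rceil$. Let $\Sigma$ consist of $S_0$, $\infty$, and the $m$ of these primes with the largest $\lambda_p$. Place $\log H$ in one of $P^{O(1)}$ intervals $[\ell,(1+\eta)\ell]$, discarding $O(1)$ pairs of bounded height. For $v\in\Sigma$, round $\lambda_v$ down to a multiple of $\eta\ell/(2|\Sigma|)$. The rounded values add up to at least $(2+5\eta/2)\ell$.

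If two distinct points had the same interval, set $\Sigma$, factors at $\Sigma$ and rounded values, the product formula would give $(2+5\eta/2)\ell\le2(1+\eta)\ell+O(1)$. This fails for large $\ell$. The factors and rounded values can be chosen in $C^{k+1}$ ways. So at most $P^{O(1)}C^kP^m/m!$ points have a given $k$, and each lies in $Y(\Z_{S\cup S_0})$ with probability $\rho^k$. Therefore
\[
\E|Y(\Z_{S\cup S_0})|\le P^{O(1)}\Big(1+\sum_{k\ge1}\big(CP^{\theta-1/3+\eta}k^{-2/3}\big)^k\Big)\le\exp\big(O(P^{\frac32(\theta-1/3+\eta)})\big).
\]
Markov's inequality and $s=P^{\theta+o(1)}$ finish the proof.
\end{proof}

\section{Comparison with the work of Lagarias, Soundararajan and Harper}\label{sec:5}
Lagarias and Soundararajan \cite{LS} counted the triples with $c\le X$ and all prime factors at most $(\log X)^A$, for $A>8$, under the generalised Riemann hypothesis. Harper \cite{Ha} obtained an unconditional asymptotic for smooth solutions when $A$ is large. These are the closest earlier results. The plan of Section~\ref{sec:2}, which expands in multiplicative characters and combines a pointwise bound with a mean value, follows them.

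In those papers $S$ contains all small primes and the height is cut off, so that conjecturally only a tiny part of $Y(\Z_S)$ is seen. Thinning $S$ moves the bulk of the solutions down to heights that the circle method reaches. What is added here is the uniformity in the coefficients in Proposition~\ref{prop:minor}, and its combination with the gap principle to control all heights and the variance.

The device in \eqref{eq:rankin} is Rankin's. Deducing repulsion of rational points from Vojta's inequality on a blown-up product, as in Proposition~\ref{prop:vojta}, is an idea of McKinnon \cite{Mc}. Jeong, Oh and Park \cite{JOP} recently used the same inequality to count elliptic curves by conductor.

We close with a question. Does \eqref{eq:law} persist for all $1/3<\theta\le1$? At the endpoint $S$ consists of the first $s$ primes, and it would read
\[
\log|Y(\Z_S)|\sim\frac92\cdot\frac{s^{2/3}}{(\log s)^{1/3}}.
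\]
Our methods give neither the upper nor the lower bound there.

\begin{thebibliography}{99}
\bibitem{BG} Y. Bugeaud and K. Gy\H ory, \emph{Bounds for the solutions of Thue-Mahler equations and norm form equations}, Acta Arith. 74 (1996), 273--292.
\bibitem{EST} P. Erd\H os, C. L. Stewart and R. Tijdeman, \emph{Some diophantine equations with many solutions}, Compositio Math. 66 (1988), 37--56.
\bibitem{Ev} J.-H. Evertse, \emph{On equations in $S$-units and the Thue-Mahler equation}, Invent. Math. 75 (1984), 561--584.
\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.
\bibitem{Ha} A. J. Harper, \emph{Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers}, Compositio Math. 152 (2016), 1121--1158.
\bibitem{JOP} K. Jeong, G. Oh and J. Park, \emph{Counting elliptic curves over $\Q$ by conductor}, arXiv:2612.24983.
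\bibitem{Kim} D. Kim, \emph{A modular approach to Thue-Mahler equations}, arXiv preprint, 2015.
\bibitem{KS} S. Konyagin and K. Soundararajan, \emph{Two $S$-unit equations with many solutions}, J. Number Theory 124 (2007), 193--199.
\bibitem{LS} J. C. Lagarias and K. Soundararajan, \emph{Counting smooth solutions to the equation $A+B=C$}, Proc. London Math. Soc. 104 (2012), 770--798.
\bibitem{Mc} D. McKinnon, \emph{Vojta's conjecture implies the Batyrev-Manin conjecture for K3 surfaces}, Bull. London Math. Soc. 43 (2011), 1111--1118.
\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri-Lang}, preprint, December 2026.
\bibitem{Vo} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. 1998, no.~21, 1103--1116.
\end{thebibliography}

\end{document}
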